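# Point Identification of Causal Effects in Finite Matching Markets with Strategically Reported Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** When applicants report strategically, the effect of school assignment conditional on true preferences is only partially identified in the continuum model of a matching market. We show that it can be estimated consistently from the finite market that generates the data. Sampling noise makes each admission cutoff unpredictable within a narrow window. Under deferred acceptance, all but a vanishing share of applicants in that window report their two relevant options truthfully. This holds if the matching is approximately stable, and also in every approximate equilibrium when lists may have two or more entries. The number of schools may grow with the market. With $n$ applicants and a fixed number of schools, we derive the minimax rate and valid confidence intervals. Consistent estimation is possible if the expected number of applicants who miss their best feasible school is $o(\sqrt n)$. It is impossible if that number may be of order $\sqrt n$, or if lists have a single entry.

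## 1 Introduction

The return to a university program depends on what a student would have done without it. Centralized admissions appear to reveal this alternative, because applicants rank programs and cutoffs separate otherwise similar people. Kirkeboen, Leuven and Mogstad (2016) therefore run a regression discontinuity (RD) among students who report the same *local preference*: the same best option if they clear a cutoff, and the same best option if they miss it.

Reported lists, however, are strategic. A student sure of rejection has no reason to apply, and a student sure of admission has no reason to name her true fallback. Bertanha, Luflade and Mourifié (2026), hereafter BLM, explain that counterfactual analysis needs effects conditional on *true* local preferences. They bound these effects in a continuum economy, and they leave inference and aggregation across cutoffs open.

This paper shows that the information missing from their bounds is lost in the passage to the continuum. In a market with $m$ students per school, a cutoff cannot be predicted to within $m^{-1/2}$, whatever strategies students use. A student in that range who misstates her local preference ends up in the wrong school with substantial probability. If the matching is nearly stable, or if students nearly optimize, such students must be rare. The range contains on the order of $\sqrt m$ applicants. They vanish from the continuum limit, but they are numerous enough for estimation.

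We measure the departure from stability, or from optimal play, by a number $\varepsilon$, and obtain three results.

First, all but a vanishing share of students near the realized cutoffs report their true local preferences whenever $\varepsilon\to0$ and $m/\log^2 n\to\infty$ (Theorem 1). A difference in means within these windows is then consistent for BLM's parameter, and it can be pooled across cutoffs (Theorem 2). We call the parameter point identified in this sense: one finite market yields a uniformly consistent estimator.

Second, with a fixed number of schools, the best attainable accuracy is

$$r_n(\varepsilon)=\varepsilon+\Big[n\log\big(e+n^{-1/4}/\varepsilon\big)\Big]^{-1/4}+n^{-1/3},\tag{1}$$

where the middle term is zero if $\varepsilon=0$ (Theorems 3 and 4). The last term is the usual RD rate under a Lipschitz condition. The first two are the cost of strategic reporting. Ordinary confidence intervals are valid in the narrow window if $\varepsilon=o(n^{-1/4})$.

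Third, the length of the list matters. Two entries suffice for identification in every equilibrium. With one entry, the data can be uninformative about the sign of the effect even in exact equilibrium (Proposition 1).

The closest idea in earlier work is due to Che, Hahm and He (2023), who use uncertainty from admission lotteries to infer preferences from stability. Their uncertainty persists in large markets. Ours vanishes, so its exact size decides what can be learned.

Artemov, Che and He (2023) show that approximate equilibria are asymptotically stable although almost all lists may be untruthful. Fack, Grenet and He (2019) study stability under list constraints and application costs. We borrow the approximate-equilibrium approach of the former and a version of their full-support condition. Our comparison arguments use the cutoff theory of Azevedo and Leshno (2016).

Abdulkadiroğlu, Angrist, Narita and Pathak (2022) and Chen (2026) develop RD methods that condition on reported preferences, and Chen accounts for random cutoffs. Our estimator has the narrow-window form of Cattaneo, Frandsen and Titiunik (2015). Agarwal and Somaini (2018) identify preferences from strategic reports through special regressors or variation in choice environments, neither of which we use. Recent policy analyses by Arkhangelsky and Rutgers (2025) and Bertanha, Henry, Luflade, Mourifié and Razavi (2026) set strategic responses aside.

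Section 2 describes the market. Section 3 identifies local preferences and causal effects. Section 4 gives the lower bounds, and Section 5 concludes. All proofs are in the appendix.

## 2 Model

There are $n\ge3$ students, $J$ schools with integer capacities $q_j$, and an outside option $0$. Put $m=n/J$. A student's type consists of:

- distinct utilities $U_0,\dots,U_J\in[0,1]$, which induce her true ranking $Q$;
- scores $S_1,\dots,S_J\in[0,1]$;
- potential outcomes $Y(0),\dots,Y(J)\in[0,1]$.

School $j$ is *acceptable* if $U_j>U_0$. A student is a *captive* of $j$ if no other school is acceptable to her. Student $i$ submits an ordered list $P_i$, and $\omega_i$ denotes her type and list together. We write $\mathcal N[\,\cdot\,]$ for the expected number of students with a given property. All distributions may vary with $n$.

**Assumption 1 (Sampling and Lists).** Types are identically distributed, and $\omega_1,\dots,\omega_n$ are independent. Each list contains between $1$ and $K$ schools, all acceptable.

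Strategies may be mixed, may differ across students, and may depend on potential outcomes. Lists need not follow the true order.

At cutoffs $c\in[0,1]^J$, a student's budget set is $B(c)=\{0\}\cup\{j:S_j\ge c_j\}$. Let $Q(B)$ be her favorite option in $B$. Let $P(B)$ be her highest listed school in $B$, or $0$ if there is none.

**Definition 1 (Local Preferences).** The true local preference at school $j$ is
$$Q_j(c)=\big(Q(B(c)\cup\{j\}),\ Q(B(c)\setminus\{j\})\big).$$
The reported local preference $P_j(c)$ is defined in the same way from $P$.

Realized demand is $\hat D_j(c)=\#\{i:P_i(B_i(c))=j\}$. Its expectation is $D_j(c)$. Expected true demand is $D^*_j(c)=\mathcal N[Q(B(c))=j]$. A vector $c$ *clears* $q$ for a demand function if demand is at most $q_j$ at every school, with equality whenever $c_j>0$.

Students are assigned by student-proposing deferred acceptance (DA) applied to their lists. The realized cutoff $C_j$ is the lowest admitted score if $j$ is full, and $0$ otherwise. Thus $C$ clears $q$ for $\hat D$, and student $i$ receives $\mu_i=P_i(B_i(C))$. We observe $(S_i,P_i,\mu_i,Y_i)$ for all $i$, where $Y_i=Y_i(\mu_i)$.

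Let $c^*$ clear $q$ for $D^*$. These are the stable cutoffs of the continuum economy. Fix constants $\alpha,\eta\in(0,1)$ and $L\ge1$, and call school $j$ *selective* if $2\eta\le c_j^*\le1-2\eta$.

**Assumption 2 (Scores and Capacities).**

(i) For every $j$, $q_j\ge\alpha m$, and for every interval $I\subseteq[0,1]$,
$$\mathcal N[\text{captive of }j,\ S_j\in I]\ge\alpha m|I|,\qquad \mathcal N[j\text{ acceptable},\ S_j\in I]\le Lm|I|.$$

(ii) There are numbers $a_{jk}\ge0$ with $\sum_j a_{jk}\le L$ such that, for selective $j$, $k\ne j$, and all intervals $I\subseteq[c_j^*-\eta,c_j^*+\eta]$ and $I'\ni c_k^*$,
$$\mathcal N[j,k\text{ acceptable},\ S_j\in I,\ S_k\in I']\le a_{jk}\,m\,|I||I'|.$$

Part (i) implies that $c^*$ exists and is unique (Lemma 1). Part (ii) says that few students are close to two cutoffs at once. With $J$ fixed, it holds if pairs of scores have bounded densities. It also holds for schools that share a score, as in serial dictatorship, if their stable cutoffs are at least $2\eta$ apart.

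### Parameter of Interest

For selective $j$ and $k\ne j$, the parameter studied by BLM is
$$\theta_{jk}=\mathbb E\big[Y(j)-Y(k)\mid Q_j(c^*)=(j,k),\ S_j=c_j^*\big].\tag{2}$$
For $r\in\{0,1,2\}$ and $d\in\{j,k\}$, define densities by
$$\mathbb E\big[Y(d)^r;\ Q_j(c^*)=(j,k),\ S_j\in ds\big]=J^{-1}f^r_{jkd}(s)\,ds.$$
Write $f_{jk}$ for the density with $r=0$, and put $y^r_{jkd}=f^r_{jkd}(c_j^*)/f_{jk}(c_j^*)$. Then $\theta_{jk}=y^1_{jkj}-y^1_{jkk}$.

**Assumption 3 (Continuity of Types).** For selective $j$, each $r$ and all $s$,
$$\sum_{k\ne j}\big|f^r_{jkd}(s)-f^r_{jkd}(c_j^*)\big|\le L|s-c_j^*|,$$
both when $d=j$ and when $d=k$.

No continuity is imposed on reports.

**Definition 2 (Comparable Pairs).** A collection $\mathcal T$ of pairs $(j,k)$, with $j$ selective and $k\neq j$, is comparable if $|\mathcal T|\ge\alpha J$ and $f_{jk}(c_j^*)\ge\alpha$ for every pair in it.

When $J$ is fixed, we may take $\alpha\le1/J$, so a single pair qualifies.

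### Behavior

Fix $\varepsilon\in[0,1]$. We need only one of the next two assumptions. Student $i$ *blocks* if $\mu_i\ne Q_i(B_i(C))$.

**Assumption 4 (Approximate Stability).** The expected number of blocking students is at most $\varepsilon J\sqrt m$.

BLM assume that no student in their continuum blocks. The literal finite-market counterpart is $\varepsilon=0$.

A student's *regret* is the largest gain in expected utility, given $\omega_i$, from switching to a list of one or two acceptable schools. Let $\Delta$ be her smallest utility gap among her acceptable schools and the outside option.

**Assumption 5 (Approximate Equilibrium).** $K\ge2$, and for all $j$, intervals $I$ and $x>0$,
$$\mathcal N[j\text{ acceptable},\ S_j\in I,\ \text{regret}>\varepsilon]\le L\varepsilon m|I|,$$
$$\mathcal N[j\text{ acceptable},\ S_j\in I,\ \Delta\le x]\le Lxm|I|.$$

The second inequality limits near-indifference. Among profiles satisfying Assumption 1, the first holds with $\varepsilon=0$ in every Bayesian Nash equilibrium. By Markov's inequality, it holds in every interim $\varepsilon^2$-equilibrium. It also holds in equilibrium with application costs that increase in list length, if a second entry costs at most $\varepsilon$. Assumption 5 does not presuppose stability.

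**Example, Part I.** There are three schools and scores are independent and uniform. School 1 has $\lceil n/3\rceil$ seats, and schools 2 and 3 have more than $n$. A student is a captive of each school with probability $1/6$, with $\Delta=1/2$. Otherwise she is *flexible*. A flexible student has a fallback $F$, uniform on $\{2,3\}$, and an independent taste $g$, uniform on $[0,1]$. Her utilities are $1$ for school 1, $(1+g)/4$ for $F$, $1/4$ for the remaining school, and $0$ for the outside option. Preferences are independent of scores, and $c_1^*=1-3q_1/(2n)\to1/2$.

**Example, Part II.** Let $K=2$. Flexible students list school 1 first. They list $F$ second if $S_1<c_1^*+n^{-1/2}\log n$, and otherwise choose their second entry by a coin toss. The matching is exactly stable with probability tending to one (Appendix B.4).

Suppose first that all potential outcomes are independent fair coins. Suppose next that flexible students instead have $Y(1)=\mathbb I\{F=2\}$. The effect $\theta_{12}$ is $0$ in the first case and $1/2$ in the second, yet the limiting distribution of $(S,P,\mu,Y)$ is the same. So $\theta_{12}$ is not identified in the continuum, and an RD with a conventional bandwidth converges to $0$ in both cases.

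## 3 Identification with Strategic Reports

### 3.1 Identification of Local Preferences

Fix a bandwidth $h=T/\sqrt m$. The *window* at school $j$ is $[C_j-h,C_j+h]$. Let $M$ be the number of pairs $(i,j)$ such that $j$ is selective and acceptable to $i$, the score $S_{ij}$ is in the window, and the equalities
$$P_{ij}(C)=Q_{ij}(C)=Q_{ij}(c^*)$$
do not both hold. Each window contains on the order of $mh$ students who find the school acceptable. The scale against which to judge $M$ is therefore $Jmh=nh$.

**Theorem 1 (Truthful Reports at the Cutoff).** Suppose Assumptions 1 and 2 hold, together with Assumption 4 or 5. There is a constant $\kappa$, depending only on $(\alpha,\eta,L)$, with the following property. For $T\ge1$ and $z\ge2$ with $T+z+\log n\le\sqrt m/\kappa$,
$$\frac{\mathbb E[M]}{nh}\le\kappa\big(\beta+e^{-z^2}\big),\qquad\text{where}\quad \beta=\varepsilon\,e^{\kappa(T+z)^2}+\frac{T+z+\log n}{\sqrt m}.$$
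In particular, if $h=m^{-1/2}$, $\varepsilon\to0$ and $m/\log^2n\to\infty$, then $\mathbb E[M]/(nh)\to0$.

The constant does not depend on $J$, on $K$, or on the strategies. The difficulty is that reported demand may vary sharply near a cutoff, so we cannot linearize market clearing. We instead condition on everyone except the captives of one school. Their scores alone create enough noise to leave every student near that cutoff uncertain of admission.

### 3.2 Identification of Causal Effects

For $(j,k)\in\mathcal T$, take the students in the window at $j$ who report $P_j(C)=(j,k)$. Let $N^+_{jk}$ of them have $S_j\ge C_j$, and let $N^-_{jk}$ have $S_j<C_j$. The first group is assigned to $j$ and the second to $k$. Let $\hat\theta_{jk}$ be the difference in their mean outcomes, or $0$ if either group is empty. Define
$$W_{jk}=\frac{N_{jk}^+N_{jk}^-}{N_{jk}^++N_{jk}^-},\qquad W=\sum_{\mathcal T}W_{jk},\qquad \hat\theta=\sum_{\mathcal T}\frac{W_{jk}}{W}\hat\theta_{jk},\qquad \bar\theta=\sum_{\mathcal T}\frac{W_{jk}}W\theta_{jk},$$
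with $0/0=0$. Thus $\hat\theta$ is the least-squares coefficient on admission with pair fixed effects. Its target $\bar\theta$ averages the effects (2) with observed weights. For a single pair, $\bar\theta=\theta_{jk}$ whenever $W>0$.

**Theorem 2 (Point Identification).** Add Assumption 3 to the conditions of Theorem 1, and let $\mathcal T$ be comparable. If $\beta+e^{-z^2}\to0$, then uniformly over economies and strategies,
$$\hat\theta-\bar\theta=O_p\big((nh)^{-1/2}+\beta+e^{-z^2}\big).$$
In particular, $h=m^{-1/2}$ gives a consistent estimator whenever $\varepsilon\to0$ and $m/\log^2n\to\infty$.

Pooling matters because each window is small. In exact equilibrium, $T=1$ and $z=\sqrt{\log n}$ give an error of order $J^{-1/2}m^{-1/4}+m^{-1/2}\log n$.

For a single pair, let $\sigma_d^2=y^2_{jkd}-(y^1_{jkd})^2$ be the variance of $Y(d)$ in the group defining (2). Let $\hat\sigma_\pm^2$ be the sample variances in the two groups.

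**Theorem 3 (Rate and Inference).** Fix $J$ and a comparable pair $(j,k)$. Suppose Assumptions 1–3 hold, together with Assumption 4 or 5. Then, uniformly over economies and strategies:

(a) With $T=1$, $\hat\theta_{jk}-\theta_{jk}=O_p(\varepsilon+n^{-1/4})$. With a suitable $T=T(n,\varepsilon)$, $\hat\theta_{jk}-\theta_{jk}=O_p(r_n(\varepsilon))$.

(b) If $T\ge1$, $nh^3\to0$, $\varepsilon e^{2\kappa T^2}\sqrt{nh}\to0$ and $\sigma_j^2+\sigma_k^2\ge\alpha$, then
$$\frac{\hat\theta_{jk}-\theta_{jk}}{\sqrt{\hat\sigma_+^2/N^+_{jk}+\hat\sigma_-^2/N^-_{jk}}}$$
converges in distribution to a standard normal.

The choice $T=1$ requires no knowledge of $\varepsilon$. The standard error needs no correction for the estimated cutoff.

**Example, Part III.** With $h=m^{-1/2}$, the estimator converges to $0$ in the first economy of Part II and to $1/2$ in the second. The usual confidence interval is asymptotically valid in both.

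## 4 Limits to Identification

The next result shows that no other use of the data improves on (1). This remains so if the researcher knows that both behavioral assumptions hold.

**Theorem 4 (Lower Bound).** Let $J=3$, $K\ge2$, $\alpha\le1/3$, $\eta\le1/5$ and $L\ge8$. For all large $n$, every $\varepsilon\in[0,1]$ and every estimator $\tilde\theta$, there are an economy and a strategy profile that satisfy Assumptions 1–5, make $(1,2)$ comparable, and give
$$\mathbb P\big[\,|\tilde\theta-\theta_{12}|\ge r_n(\varepsilon)/72\,\big]\ge1/3.$$

Uniformly consistent estimation is therefore possible if and only if $\varepsilon\to0$. In terms of blocking students, the threshold is $\sqrt n$. Knowing only that the *share* of blocking students vanishes is not enough, and partial identification remains necessary in that case.

The requirement $K\ge2$ in Assumption 5 cannot be dropped.

**Proposition 1 (One Entry Is Not Enough).** Let $K=1$. For all large $n$, there are two economies satisfying Assumptions 1–3, each with an exact Bayesian Nash equilibrium, such that the data have the same distribution in both, while $\theta_{12}=1/2$ in one and $\theta_{12}=-1/2$ in the other.

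## 5 Conclusion

Strategic lists can be unreliable almost everywhere and still be reliable for the students on whom an RD depends. The bandwidth then has a behavioral role. It must be comparable to the applicants' uncertainty about the cutoff, and a conventional bandwidth can give the wrong answer even when the matching is stable. Abrupt changes in reports outside that range are compatible with our results.

The results are specific to DA, whereas BLM's bounds apply to more general cutoff mechanisms. They also require independence across students, given public information, and some captive demand at each school. Our constants are not calibrated for small programs, and our confidence intervals cover one pair at a time. We have not taken the estimator to data.

## Appendix A. Additional Results Not in the Main Text

We work under the conditions of Theorem 1. The symbol $\lesssim$ hides constants that depend only on $(\alpha,\eta,L)$, and $\kappa$ is taken sufficiently large. A subscript $A$ denotes a sum over a set $A$ of schools. Score ties at acceptable schools have probability zero and are ignored.

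We use two facts about DA. It selects the student-optimal matching among those stable with respect to the lists (Gale and Shapley, 1962). It is also strategy-proof for students (Dubins and Freedman, 1981). Hence, if some list gives a student school $j$, so does any list that starts with $j$.

A sum $X$ of independent $[0,1]$-valued variables satisfies $\mathbb E e^X\le e^{2\mathbb EX}$, so
$$\mathbb P[X\ge2\mathbb EX+x]\le e^{-x}.\tag{A.1}$$

To condition on one student's data, we draw the whole market and then *overwrite* her type and list with the given values. By independence, the new market has the required conditional distribution. Events defined in the original market can then be used for all her possible lists at once.

### A.1 Comparing Cutoffs

**Lemma 1.**

(a) Suppose $c'\ge c$ on $A$ and $c'\le c$ off $A$. A student whose choice at $c'$ is in $A$ also has her choice at $c$ in $A$, whether choices follow $P$ or $Q$.

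(b) For $D$ and for $D^*$, every positive capacity vector has a clearing vector. If $c$ clears $q$ for $D'$ and $c'$ clears $q'$ for $D''$, with $D',D''\in\{D,D^*\}$, then
$$\alpha m\|c-c'\|_1\le\|q-q'\|_1+\|D'(c)-D''(c)\|_1.$$

(c) Suppose $c_j\ge c_j'$, that $\hat D_k(c)\ge q_k$ for all $k\ne j$ with $c_k>0$, and that $\hat D_k(c')\le q_k$ for all $k\ne j$. Then $\hat D_j(c)\le\hat D_j(c')$. If demand at $c'$ is computed in a market that differs in one student, the conclusion holds with $1$ added on the right.

*Proof.* (a) Her choice at $c'$ is feasible at $c$. Any option outside $A$ that is feasible at $c$ was feasible at $c'$, and she passed it over.

(b) Expected demand is continuous, and demand for $k$ is zero when $c_k=1$. Brouwer's theorem, applied to the projection of $c+D'(c)-q$ on $[0,1]^J$, gives a clearing vector.

Let $A=\{k:c_k'>c_k\}$. Captives of $k\in A$ with scores in $[c_k,c_k')$ leave $A$ when cutoffs move from $c$ to $c'$. By (a),
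$$q'_A=D''_A(c')\le D''_A(c)-\alpha m\sum_{k\in A}(c'_k-c_k),\qquad\text{while } D'_A(c)\le q_A.$$
For $A'=\{k:c_k>c'_k\}$, the same reasoning gives
$$D''_{A'}(c)+\alpha m\sum_{k\in A'}(c_k-c'_k)\le D''_{A'}(c')\le q'_{A'},\qquad\text{while } D'_{A'}(c)=q_{A'}.$$
Adding the two bounds proves the inequality.

(c) Let $A=\{j\}\cup\{k:c_k>c'_k\}$. By (a), $\hat D_A(c)\le\hat D_A(c')$. For $k\in A\setminus\{j\}$ we have $\hat D_k(c)\ge q_k\ge\hat D_k(c')$, and subtracting gives the claim. Changing one student changes $\hat D_A(c')$ by at most one. ∎

### A.2 Where Cutoffs Lie

Put
$$\zeta=T+z+\sqrt{\log n},\qquad \rho=\zeta/\sqrt m,\qquad \pi=e^{-\kappa_1(T+z)^2},\qquad t=\kappa_2\zeta\sqrt m.$$
The constant $\kappa_1\ge1$ comes from Lemma 3 and does not depend on $\kappa_2$. For large $\kappa$, we have $2<t\le\alpha m/2$ and $\rho+\varepsilon/\pi\le\beta$.

Let $l$ and $u$ clear the capacities $(q_k+t)_k$ and $(q_k-t)_k$, respectively, for $D$. Let $G$ be the event that $|\hat D_k-D_k|<t/2$ at both $l$ and $u$, for all $k$. Since $D_k\le Lm$, Bernstein's inequality gives
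$$\delta:=\mathbb P[G^c]\le4Je^{-t^2/(9Lm)}.$$
Choose $\kappa_2$ so that $\delta\le\pi/(2n)$.

The *band* of school $k$ is
$$H_k=[\min(l_k,c_k^*)-h,\ \max(u_k,c_k^*)+h]\cap[0,1],$$
and $w_k$ is its length.

**Lemma 2.** On $G$ we have $l\le C\le u$, and this remains true after overwriting any one student. Moreover, $\sum_kw_k\lesssim J(\rho+\varepsilon)$.

*Proof.* On $G$, even after overwriting, $\hat D_k(u)<q_k$ for all $k$, and $\hat D_k(l)>q_k$ whenever $l_k>0$. If $A=\{k:C_k>u_k\}$ were nonempty, Lemma 1(a) would give $q_A=\hat D_A(C)\le\hat D_A(u)<q_A$. If $A=\{k:C_k<l_k\}$ were nonempty, it would give $q_A<\hat D_A(l)\le\hat D_A(C)\le q_A$. This proves the first claim.

Let $E=\mathcal N[P(B(l))\ne Q(B(l))]$. Lemma 1(b) gives
$$\alpha m\|u-l\|_1\le2Jt,\qquad \alpha m\|l-c^*\|_1\le Jt+2E.$$
Since $Jt=\kappa_2n\rho$ and $h\le\rho$, it remains to show that $E\lesssim n(\rho+\varepsilon)$.

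Students with $S_k\in[l_k,u_k]$ for some acceptable $k$ contribute at most $Lm\|u-l\|_1\lesssim n\rho$. Any other student counted in $E$ blocks on $G$. Under Assumption 4, these students contribute at most $\varepsilon J\sqrt m/(1-\delta)\lesssim\varepsilon n$.

Under Assumption 5, such a student can list only $Q(B(l))$. This is a school, since otherwise $P(B(l))=0$ as well. The deviation gains at least $\Delta(1-\delta)-\delta$. So either her regret exceeds $\varepsilon$ or $\Delta\le2(\varepsilon+\delta)$. Summing Assumption 5 over schools bounds the contribution by a multiple of $n(\varepsilon+\delta)$, and $\delta\le\rho$. ∎

Call a selective school *regular* if $w_j\le\eta$. Its band then lies in $[c_j^*-\eta,c_j^*+\eta]\subseteq[\eta,1-\eta]$. By Lemma 2, only $O(J(\rho+\varepsilon))$ selective schools are irregular.

### A.3 Cutoffs Are Unpredictable

**Lemma 3.** Each regular school $j$ has a nonrandom interval $V_j\subseteq H_j$ such that:

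(a) the window at $j$ lies in $V_j$ with probability at least $1-8e^{-z^2}$;

(b) for each $s\in V_j$ there are two events, each of probability at least $\pi$, on which respectively $C_j>s$ and $C_j<s$, even after overwriting any one student.

*Proof.* Let $\gamma=4e^{-z^2}$, and define
$$s_0=\min\{s:\mathbb P[C_j\le s]\ge\gamma\},\qquad s_1=\max\{s:\mathbb P[C_j\ge s]\ge\gamma\}.$$
Both lie in $[l_j,u_j]$ because $\gamma>\delta$. Set $V_j=[s_0-h,s_1+h]$. Part (a) follows.

For $s\in(0,1)$, consider an auxiliary market in which $j$ has unlimited seats and accepts exactly the scores at or above $s$. Run DA. Let $\Gamma(s)$ be the resulting cutoffs, with $\Gamma_j(s)=s$, and put $X(s)=\hat D_j(\Gamma(s))$. Both $C$ and $\Gamma(s)$ clear every school other than $j$. Lemma 1(c) therefore gives:

1. $C_j\ge s$ implies $X(s)\ge q_j$, and $C_j\le s$ implies $X(s)\le q_j$.
2. $X$ is nonincreasing, and overwriting one student changes $X(s)$ by at most one.
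3. For $s<s'$, $X(s)-X(s')$ is at most the number of students who find $j$ acceptable and have $S_j\in[s,s')$.

For the third statement, take $c'=\Gamma(s')$ and let $c$ be $\Gamma(s)$ with its $j$th coordinate raised to $s'$. By the first two statements, it suffices to prove
$$\mathbb P[X(s_1+h)\ge q_j+2]\ge\pi,\qquad\mathbb P[X(s_0-h)\le q_j-2]\ge\pi.\tag{A.2}$$

Fix $s=s_1+h$. Let $\mathcal G$ be generated by the identities of the captives of $j$ and the data of all other students. Let $N$ be the number of these captives. They do not affect $\Gamma(s)$, so $X(s)=X_0+Z$. Here $X_0$ is $\mathcal G$-measurable, and given $\mathcal G$, $Z$ is binomial with parameters $N$ and $p=\mathbb P[S_j\ge s\mid\text{captive of }j]$. Assumption 2(i) gives $p\in[p_0,1-p_0]$ with $p_0=\alpha\eta/L$.

Each of the following events has probability at most $e^{-z^2}$:

- more than $2Lmh+z^2$ students find $j$ acceptable and have $S_j\in[s_1,s)$, by (A.1);
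- $N<\alpha m/2$, by Chernoff's inequality;
- $Z>Np+z\sqrt N$, by Hoeffding's inequality.

Since $\mathbb P[X(s_1)\ge q_j]\ge4e^{-z^2}$, the $\mathcal G$-measurable event
$$N\ge\alpha m/2,\qquad X_0+Np+z\sqrt N+2Lmh+z^2\ge q_j$$
has probability at least $e^{-z^2}$. Recall that $mh=T\sqrt m$ and $z\le\sqrt m$. On this event, therefore, $X(s)\ge q_j+2$ whenever $Z\ge Np+y\sqrt N$, where $y$ is a suitable constant multiple of $T+z$.

For large $\kappa$, $1\le y\le p_0\sqrt N/4$. Stirling's formula gives, for integers $0<x<N$,
$$\mathbb P[Z=x\mid\mathcal G]\ge(2N)^{-1/2}\exp\Big\{-\frac{(x-Np)^2}{Np(1-p)}\Big\}.$$
Sum this over the at least $\sqrt N$ integers between $Np+y\sqrt N$ and $Np+(y+2)\sqrt N$. The result is at least $2^{-1/2}\exp\{-9y^2/(p_0(1-p_0))\}$. Multiplying by $e^{-z^2}$ proves the first inequality in (A.2) for a suitable $\kappa_1$. The second follows by the same argument at $s_0-h$, with the tails reversed. ∎

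### A.4 Misreports in the Window

A student is *isolated at $j$* if $j$ is acceptable to her and $S_k\notin H_k$ for every other acceptable $k$. Her true and reported local preferences at $j$ are then constant over $c\in\prod_kH_k$. This box contains $c^*$ and, on $G$, contains $C$.

A student is *suspect at $j$* if $j$ is acceptable and either she is not isolated at $j$ or $P_j(c^*)\ne Q_j(c^*)$.

**Lemma 4.** For regular $j$, let $x_j$ be the supremum of $\mathcal N[\text{suspect at }j,\ S_j\in I]$ over intervals $I\subseteq V_j$ of length at most $h$. Then $\sum_jx_j\lesssim nh\beta$.

*Proof.* By Assumption 2(ii), students who are not isolated contribute at most $mh\sum_ka_{jk}w_k$ to $x_j$. By Lemma 2, these contributions sum to $O(nh(\rho+\varepsilon))$.

Now take a student who is isolated at $j$, has $S_j\in V_j$, and has $P_j(c^*)\ne Q_j(c^*)$. If the first coordinates differ, she blocks on $G$ whenever $C_j<S_j$. If the second coordinates differ, she blocks on $G$ whenever $C_j>S_j$. Let $G'$ be the intersection of $G$ with the corresponding event of Lemma 3(b). Then $\mathbb P[G']\ge\pi-\delta\ge\pi/2$.

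*Under Assumption 4.* A student fits this description for at most one $j$, because $V_j\subseteq H_j$. The expected total number of such students is therefore at most $2\varepsilon J\sqrt m/\pi\le2nh\varepsilon/\pi$.

*Under Assumption 5.* Write $Q_j(c^*)=(a,b)$, so that $a\in\{j,b\}$. Consider the list $P^*$ that names $a$ and then $b$, omitting a repetition or the outside option. It has one or two entries. On $G$, it gives her $a$ if $j$ is feasible and $b$ otherwise.

On $G$, she is never worse off with $P^*$ than with her actual list. Any assignment other than $j$ is no better than $b$. The same is true of $j$ if $a\ne j$. If $a=j$ and her actual list gives $j$, then so does $P^*$, by strategy-proofness.

On $G'$ she gains at least $\Delta$, and off $G$ she loses at most $1$. Her regret is thus at least $\Delta\pi/2-\delta$. So either her regret exceeds $\varepsilon$ or $\Delta\le2\varepsilon/\pi+1/n$. By Assumption 5, such students contribute $O(mh(\varepsilon/\pi+1/n))$ to each $x_j$. ∎

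**Lemma 5.** Let $\xi_{ij}\in[0,1]$ be a function of $\omega_i$ that vanishes unless $j$ is acceptable to $i$. Suppose that $\sum_i\mathbb E[\xi_{ij};S_{ij}\in I]\le x'_j$ for regular $j$ and all intervals $I\subseteq V_j$ of length at most $h$, where $\sum_jx'_j\lesssim nh\beta$. Put
$$\Xi=\sum_{j\text{ selective}}\ \sum_i\xi_{ij}\,\mathbb I\{|S_{ij}-C_j|\le h\}.$$
Then $\mathbb E\,\Xi\lesssim nh(\beta+e^{-z^2})$. Moreover, $\Xi\lesssim nh\beta$ outside an event of probability $O(Je^{-z^2}+1/n)$.

*Proof.* For each school, partition $[0,1]$ into consecutive cells of length $h$, the last possibly shorter. Do the same for $V_j$ if $j$ is regular. There are at most $4n$ cells in total. By (A.1), with probability at least $1-4n^{-4}$, the sum of $\xi_{ij}$ in every cell is at most twice its mean plus $5\log n$.

A window meets at most four cells of a partition. On this event, a regular school whose window lies in $V_j$ contributes $O(x'_j+\log n)$, and every school contributes $O(mh+\log n)$. Irregular schools contribute $O(nh(\rho+\varepsilon)+J\log n)$ in total, and $J\log n\le nh\beta$.

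By Lemma 3(a), each regular window leaves $V_j$ with probability at most $8e^{-z^2}$. A union bound gives the second claim. Taking expectations, with $\Xi\le n^2$ on the exceptional event, gives the first. ∎

## Appendix B. Proofs of Results in the Main Text

### B.1 Proof of Theorem 1

On $G$, every pair $(i,j)$ counted in $M$ has $i$ suspect at $j$. Apply Lemmas 4 and 5 with $\xi_{ij}=\mathbb I\{i\text{ suspect at }j\}$. The complement of $G$ contributes at most $nJ\delta\le J\le nh\beta$ to $\mathbb E[M]$. This proves the bound. For the last claim, let $z\to\infty$ slowly enough that $\beta\to0$. ∎

### B.2 Proof of Theorem 2

*Step 1: conditioning.* Call student $i$ *hidden* if, for some $(j,k)\in\mathcal T$, she is isolated at $j$, has $S_j\in H_j$, and has $P_j(c^*)=(j,k)$. There is at most one such pair. Let $Z_i=(j,k,S_j)$ for a hidden student and $Z_i=\omega_i$ otherwise. Put $\mathcal Z=(Z_1,\dots,Z_n)$.

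At any $c\in\prod_kH_k$, a hidden student demands $j$ if $S_j\ge c_j$, and $k$ otherwise. Hence $\mathcal Z$ determines each student's demand on this box, and so determines whether $G$ occurs.

On $G$, $\mathcal Z$ also determines $C$. To see this, take two samples in $G$ with the same $\mathcal Z$. The cutoffs of either sample clear the other with the same assignment, so each DA matching is stable in both samples. Every student ranks her two assignments in the same way in both. Student-optimality forces the two matchings to coincide. The lowest admitted score at a full school lies in that school's band and is therefore recorded in $\mathcal Z$. So the cutoffs coincide too.

On $G$, every window lies in its band. A hidden student can therefore enter only her own pair's sample, and $\mathcal Z$ determines membership in all samples. Given $\mathcal Z$, the potential outcomes of hidden students are independent.

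*Step 2: conditional means.* For a hidden student, $r\in\{1,2\}$ and $d\in\{j,k\}$, put
$$g^r_{id}=\mathbb E[Y_i(d)^r\mid Z_i]-y^r_{jkd}.$$
Fix $j$ and $s\in H_j$. As a function of $S_j=s$, $g^r_{id}$ satisfies
$$g^r_{id}\;\mathbb P[i\text{ hidden with }(j,k),\ S_j\in ds]=\mathbb E\big[Y_i(d)^r-y^r_{jkd};\ i\text{ hidden with }(j,k),\ S_j\in ds\big].$$
The events "hidden with $(j,k)$" and "$Q_j(c^*)=(j,k)$" differ only for suspect students. With the latter event, the right side becomes $J^{-1}[f^r_{jkd}(s)-y^r_{jkd}f_{jk}(s)]\,ds$, which vanishes at $c_j^*$. Summing absolute values over $k$ and using Assumption 3 gives the bound
$$2\,\mathbb P[i\text{ suspect at }j,\ S_j\in ds]+2Lw_jJ^{-1}ds.$$

Define $\xi_{ij}=\frac14\sum_{r,d}|g^r_{id}|$ if $i$ is hidden at $j$. Set $\xi_{ij}=1$ if $j$ is acceptable and $i$ is not isolated at $j$, and $\xi_{ij}=0$ otherwise. Lemma 5 applies with $x'_j=3x_j+2Lmhw_j$, by Lemmas 2 and 4. Let $\Xi$ be the resulting sum.

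*Step 3: decomposition.* For $W>0$,
$$\hat\theta-\bar\theta=\sum_{(i,j)}\lambda_{ij}\big(Y_i-y^1_{jk\mu_i}\big),$$
where the sum is over sample members and $k$ is the member's reported fallback. The weight $\lambda_{ij}$ equals $W_{jk}/(WN^+_{jk})$ above the cutoff and $-W_{jk}/(WN^-_{jk})$ below it. Thus $|\lambda_{ij}|\le1/W$ and $\sum\lambda_{ij}^2=1/W$.

On $G$, every sample member is either hidden or not isolated. Therefore
$$\hat\theta-\bar\theta=\sum_{\text{hidden}}\lambda_{ij}\big(Y_i-\mathbb E[Y_i\mid\mathcal Z]\big)+O(\Xi/W).\tag{B.1}$$
Given $\mathcal Z$, the first term has mean zero and variance at most $1/(4W)$.

*Step 4: sample size.* Since $\sum_kf_{jk}(c_j^*)\le L$, each school is the first element of at most $L/\alpha$ pairs in $\mathcal T$. By Lemma 2, all but $O(J\beta)$ pairs have $j$ regular and $w_j\le\alpha/(2L)$. For those pairs, $f_{jk}\ge\alpha/2$ on $H_j$.

On $G$, each half of the window contains a cell of a fixed grid of mesh $h/2$. The expected number of students in that cell with $Q_j(c^*)=(j,k)$ is at least $\alpha mh/4$. We have $mh\ge\kappa\log n$, and there are $O(n)$ combinations of a pair and a cell. By Chernoff's inequality, all these counts are at least $\alpha mh/8$ with probability $1-O(1/n)$.

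Any such student missing from the sample is counted in $M$. Since $W_{jk}\ge\frac12\min(N^+_{jk},N^-_{jk})$,
$$W\ge\frac{\alpha mh}{16}\big(\alpha J-O(J\beta)\big)-M.\tag{B.2}$$
If $\beta+e^{-z^2}\to0$, Theorem 1 gives $W\gtrsim nh$ with probability tending to one. The rate follows from (B.1) and Lemma 5. The consistency claim follows by letting $z\to\infty$ slowly. ∎

### B.3 Proof of Theorem 3

Here $m\asymp n$, and constants may depend on $J$. Fix $z$. Outside an event of probability $O(e^{-z^2}+1/n)$, the event $G$ and (B.2) hold, and Lemma 5 gives $M+\Xi\lesssim nh\beta$. With constants depending on $z$,
$$\beta\lesssim\varepsilon e^{2\kappa T^2}+h+n^{-1/2}\log n.$$

(a) If $\beta$ is below a small constant, then $W\gtrsim nh$, and (B.1) gives an error of order $(nh)^{-1/2}+\beta$. Otherwise the same bound holds trivially, because the error is at most $2$. As $z$ is arbitrary,
$$\hat\theta_{jk}-\theta_{jk}=O_p\big((nT^2)^{-1/4}+\varepsilon e^{2\kappa T^2}+h+n^{-1/2}\log n\big).$$
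Taking $T=1$ proves the first claim.

For the second, put $x=n^{-1/4}/\varepsilon$ and $\ell=\log(e+x)$, and choose
$$T^2=\max\big\{1,\ \min\{n^{1/3},\ \ell/(4\kappa)\}\big\}.$$
Then $h\lesssim n^{-1/3}$ and $(nT^2)^{-1/4}\lesssim(n\ell)^{-1/4}+n^{-1/3}$. For $\varepsilon>0$, also $\varepsilon e^{2\kappa T^2}\lesssim\varepsilon(e+x)^{1/2}$. This is $O(\varepsilon)$ if $x\le1$. If $x>1$, it is $O(n^{-1/4}x^{-1/2})$, which is $O((n\ell)^{-1/4})$.

(b) The hypotheses give $\beta\sqrt{nh}\to0$ for each fixed $z$. On the event above, $N^\pm_{jk}\gtrsim nh$ by (B.2). Also $N^\pm_{jk}\lesssim nh$ with probability tending to one, by (A.1) applied to cells as in Lemma 5. The remainder in (B.1) is thus $o((nh)^{-1/2})$.

The conditional variance of the first term in (B.1) is
$$\sigma_j^2/N^+_{jk}+\sigma_k^2/N^-_{jk}+O(\Xi/W^2),$$
which is of exact order $1/(nh)$. Its summands are conditionally independent and bounded by $1/W$. The Berry–Esseen theorem, applied given $\mathcal Z$, shows that the standardized term is asymptotically normal.

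The argument for (B.1) also applies to the sample means of $Y$ and $Y^2$ in each group. These differ from $y^1_{jkd}$ and $y^2_{jkd}$ by $O_p(W^{-1/2}+\Xi/W)$, so both sample variances are consistent. The limiting Kolmogorov distance between the $t$-statistic and the standard normal is therefore $O(e^{-z^2})$. Let $z\to\infty$. ∎

### B.4 Proof of Theorem 4

Use the economy of Example, Part I, and write $c=c_1^*$. For large $n$, it satisfies Assumption 2 and the condition on $\Delta$ with the stated constants. Also $f_{12}=3/4$. The outcome models below all satisfy Assumption 3.

*Strategies.* Fix $\vartheta\in[0,1]$ and $y\ge-2$. Flexible students list school 1 first. Those with $g\le\vartheta$ and $S_1\ge c+y/\sqrt n$ choose their second entry from $\{2,3\}$ by a fair coin. The others list $F$ second.

An applicant with $S_1=c+v/\sqrt n$, $v\ge0$, is rejected by school 1 with probability
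$$\mathbb P\big[\mathrm{Bin}\big(n-1,\tfrac23(1-S_1)\big)\ge q_1\big]\le e^{-v^2/2},$$
by Hoeffding's inequality. Put $y_+=\max(y,0)$. Every student's regret is at most $\vartheta e^{-y_+^2/2}$. The expected number of blocking students is at most
$$\vartheta\sqrt n\int_y^\infty e^{-v_+^2/2}\,dv\le4\vartheta\sqrt n\,e^{-y_+^2/2}.$$
Assumptions 4 and 5 therefore both hold if
$$4\vartheta e^{-y_+^2/2}\le\varepsilon.\tag{B.3}$$
The case $\vartheta=1$, $y=\log n$ verifies the stability claim in Example, Part II.

*Outcomes.* In model 0, all potential outcomes are independent fair coins, so $\theta_{12}=0$. Model 1 differs only in that flexible students with $g\le\vartheta$ have $Y(1)=\mathbb I\{F=2\}$. There $\theta_{12}=\vartheta/2$.

Give the researcher all scores and lists and all outcomes $Y(0),Y(2),Y(3)$. Give her also $Y(1)$ for every student with $S_1\ge c-2/\sqrt n$. These enlarged data are independent across students. They determine the actual data unless $C_1<c-2/\sqrt n$. By Hoeffding's inequality, that event has probability at most $e^{-32/9}<0.03$.

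For a flexible student with $S_1\ge c+y/\sqrt n$, $Y(1)$ is a fair coin given her other enlarged data in both models. For a lower score, its conditional mean in model 1 is $(1\pm\vartheta)/2$. The Kullback–Leibler divergence of the enlarged data is therefore at most $\vartheta^2(y+2)\sqrt n$.

If this is at most $1/8$, Pinsker's inequality bounds the total variation distance between the two laws of the actual data by $0.25+0.03$. By Le Cam's two-point argument, every estimator then errs by at least $\vartheta/4$ with probability above $1/3$ in one of the models.

*The three terms of (1).*

1. Take $y=-2$ and $\vartheta=\varepsilon/4$. Then (B.3) holds and the divergence is zero. The error is at least $\varepsilon/16$.

2. For $\varepsilon>0$, take $\ell=\log(e+n^{-1/4}/\varepsilon)$, $y=\sqrt{2\ell}$ and $\vartheta=(n\ell)^{-1/4}/6$. Then (B.3) holds, and the divergence is at most $(\sqrt2+2)/36<1/8$. The error is at least $(n\ell)^{-1/4}/24$.

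3. Let every flexible student list $(1,F)$, so that regret and blocking are zero. Compare model 0 with the model in which flexible students have
$$\mathbb P[Y(1)=1\mid S_1]=\tfrac12+(b-|S_1-c|)_+,\qquad b=n^{-1/3}/4.$$
There $\theta_{12}=b$. Even with all potential outcomes revealed, the divergence is at most $8nb^3=1/8$. The error is at least $n^{-1/3}/8$.

The largest term of (1) is at least $r_n(\varepsilon)/3$, which completes the proof. ∎

### B.5 Proof of Proposition 1

Use the same economy, and put $\psi(a)=\mathbb P[\mathrm{Bin}(n-1,a)<q_1]$. The equation
$$a(s)=\int_s^1\Big\{\tfrac16+\tfrac12\,\mathbb P\big[(1+g)/4\le\psi(a(v))\big]\Big\}\,dv$$
has a unique solution on $[0,1]$, because its integrand is Lipschitz in $a(v)$ and lies between $1/6$ and $2/3$.

Let a flexible student list school 1 if $\psi(a(S_1))\ge(1+g)/4$, and list $F$ otherwise. Then $a(s)$ is the probability that a student lists school 1 and scores above $s$. Hence $\psi(a(s))$ is the admission probability at score $s$, and the profile is an exact equilibrium.

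Let all potential outcomes be independent fair coins, except $Y(1)$ for flexible students. For them, set $Y(1)=\mathbb I\{F=2\}$ in one economy and $Y(1)=\mathbb I\{F=3\}$ in the other. The decision to list school 1 is independent of $F$, and a student who lists it reveals nothing else about $F$. Given all scores and lists, observed outcomes are therefore independent fair coins in both economies. The two values of $\theta_{12}$ are $1/2$ and $-1/2$. ∎
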